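\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ex}{Example}
\newtheorem{re}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rk}{\mathcal{R}}
\newcommand{\Sym}{\mathfrak{S}}

\title{The coloured six-vertex model and non-symmetric\\ Macdonald--Cauchy kernels for arbitrary Ferrers shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Lascoux's non-symmetric Cauchy identity, over an arbitrary Ferrers shape, from Demazure atoms to their Macdonald deformations, the ASEP polynomials, with both parameters $0\le q,t<1$ free. All coefficients in the expansion are non-negative. The Bruhat inequality between the two right keys, which governs the case $q=t=0$, is replaced by a random experiment. From a pair of keys we draw a periodic permutation, apply random bubble sorting operators to it, and read off a rook placement. Up to Macdonald's constant $b_\lambda$, the coefficient of the pair is the probability that the rooks lie in the shape. This follows from a stronger theorem: when the keys follow the non-symmetric Macdonald measure, the whole rook placement has the law of the output of the coloured stochastic six-vertex model, whatever the value of $q$.
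\end{abstract}

\noindent{\bf Keywords:} non-symmetric Cauchy kernel, Demazure atom, nonsymmetric Macdonald polynomial, ASEP polynomial, coloured stochastic six-vertex model, affine Hecke algebra.

\noindent MSC[2020] Primary 05E05. Secondary 33D52, 20C08, 82B23.

\section{Introduction and statement of results}

This paper determines the non-symmetric Cauchy identity of an arbitrary Ferrers shape at the level of Macdonald polynomials. Our starting point is the theorem of Azenhas and Emami \cite{AE} that a matrix is supported on a staircase exactly when the right keys of its two Robinson--Schensted--Knuth (RSK) tableaux pass a test in the Bruhat order. Their proof uses Mason's semi-skyline fillings \cite{Mason}, which come from a degeneration of nonsymmetric Macdonald polynomials. We find what the test becomes when the parameters $q$ and $t$ are restored. It is a random sorting procedure, and it recovers much more than a condition on the support.

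\subsection{Demazure atoms, keys and Cauchy kernels}

A key is encoded by its content, a weak composition $\mu$. Write $\mu^+$ for the partition formed by the positive entries of $\mu$, $\omega\mu$ for the reverse of $\mu$, and $\widehat\kappa_\mu$ for the Demazure atom. Lascoux's identity \cite{Las,FL} reads
\begin{equation}\label{lascoux}
\prod_{i+j\le n+1}(1-x_iy_j)^{-1}=\sum_{\nu\le\omega\mu}\widehat\kappa_\mu(x)\,\widehat\kappa_\nu(y),
\end{equation}
where $\mu,\nu\in\N^n$ are rearrangements of each other and $\le$ is the Bruhat order. Bijective proofs for staircases and truncated staircases are in \cite{AE,CK,AGL}. For a general Ferrers shape, Lascoux gave a formula with Demazure operators. Explicit expansions were obtained by Feigin, Khoroshkin and Makedonskyi \cite{FKM,KM}. Pe\~na \cite{Pena} has derived them from RSK and extended them to skew shapes. All these results concern $q=t=0$.

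\subsection{Cauchy kernels for Macdonald polynomials}

Throughout, $0\le q,t<1$, $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_m)$. Put
\[
\varphi(z)=\frac{(tz;q)_\infty}{(z;q)_\infty},\qquad p(z)=\frac{1-z}{1-tz}=\frac{\varphi(qz)}{\varphi(z)}.
\]
Macdonald's Cauchy identity \cite[Chapter VI]{Mac} is
\begin{equation}\label{maccauchy}
\Pi(x,y):=\prod_{i,j}\varphi(x_iy_j)=\sum_\lambda b_\lambda P_\lambda(x)P_\lambda(y),\qquad
b_\lambda=\prod_{s\in\lambda}\frac{1-q^{a(s)}t^{l(s)+1}}{1-q^{a(s)+1}t^{l(s)}},
\end{equation}
with $a(s)$ and $l(s)$ the arm and leg lengths. The decomposition of a Schur polynomial into atoms deforms to $P_\lambda=\sum_{\mu^+=\lambda}f_\mu$. The summands are the ASEP polynomials \cite{KT,CGW,CMW}, a family of nonsymmetric Macdonald polynomials with permuted basements.

For general $q$ and $t$, Mimachi and Noumi \cite{MN} found a non-symmetric kernel of staircase type. Its case $t=0$ is studied in \cite{FMO}, and a partially symmetric version in \cite{CL}. We know of no earlier positive expansion for a general shape.

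\subsection{The coloured stochastic six-vertex model}\label{sec:model}

Let $[n]=\{1,\dots,n\}$ and suppose $0\le x_iy_j<1$. The model of \cite{KMMO,BW} lives on the cells of $[n]\times[m]$. The cell $(i,j)$, in row $i$ and column $j$, receives a colour $a$ from $(i,j-1)$ and a colour $b$ from $(i+1,j)$. On the boundary, $a=0$ if $j=1$, and $b=j$ if $i=n$. The colours \emph{cross} with probability
\[
p(x_iy_j)\quad\text{if }a\le b,\qquad\qquad t\,p(x_iy_j)\quad\text{if }a>b.
\]
Crossing means that $a$ goes on to $(i,j+1)$ and $b$ goes on to $(i-1,j)$. Otherwise the colours \emph{turn}, and the two destinations are exchanged.

Put a rook on $(i,j)$ if the colour $j\ge1$ leaves the rectangle at the end of row $i$. This gives a random element of the set $\Rk_{n,m}$ of placements of non-attacking rooks in $[n]\times[m]$. Let $Z_c(x,y)$ be the probability of the placement $c$. It is a rational function, and it does not involve $q$.

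The law of the \emph{number} of rooks is expressed through Macdonald polynomials by identities of Warnaar \cite{War} and Borodin \cite{Bor}. At $q=0$, joint laws of the model have been matched with Hall--Littlewood processes in \cite{BBW}, and with coloured ones in \cite{BW}.

\subsection{Our results}

To every pair $\mu\in\N^n$, $\nu\in\N^m$ with $\mu^+=\nu^+$ we attach a probability distribution $\Theta(\mu,\nu;\cdot)$ on $\Rk_{n,m}$, independent of $x$ and $y$. In outline, it is sampled as follows; Definition~\ref{def:theta} gives the details.
\begin{enumerate}
\item Delete the zeros of $\mu$ and $\nu$ and repeat both words periodically. Choose a periodic matching of equal entries. Its weight records winding by a power of $q$, and crossings of equal entries by a power of $t$.
\item Pull the matching apart, shifting each entry by an amount proportional to its size. Bring it back with random bubble sorting operators.
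\item Start again if some strand has negative winding number. Otherwise keep the strands of winding number zero as rooks.
\end{enumerate}
Our main result, Theorem~\ref{main}, is that for every $c\in\Rk_{n,m}$,
\begin{equation}\label{mainid}
\Pi(x,y)\,Z_c(x,y)=\sum_{\mu^+=\nu^+}b_{\mu^+}\,\Theta(\mu,\nu;c)\,f_\mu(x)f_\nu(y).
\end{equation}
Thus, for every $q$, the joint law of the colours leaving all $n$ rows is the image of a Macdonald measure under an explicit Markov kernel (Corollary~\ref{markov}). Summing \eqref{mainid} over the placements contained in a Ferrers shape $F\subseteq[n]\times[m]$ gives Theorem~\ref{ferrers}:
\begin{equation}\label{ferrersid}
\prod_{(i,j)\in F}\frac{(tx_iy_j;q)_\infty}{(x_iy_j;q)_\infty}
\prod_{(i,j)\notin F}\frac{(qtx_iy_j;q)_\infty}{(qx_iy_j;q)_\infty}
=\sum_{\mu^+=\nu^+}b_{\mu^+}\,\Theta_F(\mu,\nu)\,f_\mu(x)f_\nu(y),
\end{equation}
where $\Theta_F(\mu,\nu)=\sum_{c\subseteq F}\Theta(\mu,\nu;c)\in[0,1]$. For the staircase and $q=t=0$, this is \eqref{lascoux}. The kernel of Mimachi and Noumi comes from one particular placement in \eqref{mainid}.

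These are identities between positive measures. We do not construct an insertion algorithm for general $q$ and $t$, and we do not treat skew shapes.

The paper has six sections. Section~\ref{sec:weak} collects what we need on sorting operators and ASEP polynomials. Section~\ref{sec:rooks} derives linear relations for the coefficients of the left side of \eqref{mainid}. Section~\ref{sec:periodic} constructs $\Theta$ and shows that it obeys the same relations. Section~\ref{sec:main} proves that the relations have essentially one solution, which gives the main theorem. Section~\ref{sec:kernels} contains the expansions over Ferrers shapes.

\section{Weak compositions, random bubble sorting operators and ASEP polynomials}\label{sec:weak}

\subsection{Random bubble sorting operators}

For a word $\gamma$ of integers, let $s_i\gamma$ be the word with the letters in positions $i$ and $i+1$ exchanged. Define linear operators on the real span of words by
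\begin{equation}\label{sigma}
\sigma_i\gamma=\begin{cases}s_i\gamma&\text{if }\gamma_i\le\gamma_{i+1},\\
t\,s_i\gamma+(1-t)\,\gamma&\text{if }\gamma_i>\gamma_{i+1}.\end{cases}
\end{equation}
They send probability distributions to probability distributions. At $t=0$ they sort two letters into decreasing order. They commute with every weakly increasing relabelling of the letters. They also satisfy the relations of the Hecke algebra (see \cite{Buf}), namely the commutation and braid relations and
\begin{equation}\label{quad}
\sigma_i^2=(1-t)\sigma_i+t.
\end{equation}
In particular, $\sigma_i$ is invertible when $t\ne0$. The operators $R_i(z)=1+p(z)(\sigma_i-1)$ satisfy the Yang--Baxter equation
\begin{equation}\label{ybe}
R_{i+1}(a)R_i(ab)R_{i+1}(b)=R_i(b)R_{i+1}(ab)R_i(a),
\end{equation}
as one checks by expanding both sides.

For $\mu\in\N^n$ we also use the rotation and the weighted rotation
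\[
r\mu=(\mu_n,\mu_1,\dots,\mu_{n-1}),\qquad \rho\mu=q^{\mu_n}\,r\mu .
\]
Here $\rho$ is a linear operator on the span of $\N^n$, and $q^{\mu_n}$ is a scalar coefficient.

\subsection{ASEP polynomials}

Let $s_i$ act on functions by exchanging $x_i$ and $x_{i+1}$, and put
\[
D_i=1+\frac{1}{p(x_i/x_{i+1})}(s_i-1),\qquad (\Gamma g)(x)=g(qx_n,x_1,\dots,x_{n-1}).
\]
Then $D_i+t-1$ is the Demazure--Lusztig operator, and $D_i$ satisfies \eqref{quad}. The following facts are known.

\begin{prop}[\cite{KT,CGW,CMW}]\label{asep}
The ASEP polynomials $f_\mu$, $\mu\in\N^n$, form a homogeneous basis of $\mathbb Q(q,t)[x_1,\dots,x_n]$ and have the following properties.
\begin{enumerate}
\item[(a)] $(D_i+t-1)f_\mu$ equals $f_{s_i\mu}$ if $\mu_i>\mu_{i+1}$, and $tf_\mu$ if $\mu_i=\mu_{i+1}$. Also $\Gamma f_{r\mu}=q^{\mu_n}f_\mu$.
\item[(b)] $P_\lambda=\sum_{\mu^+=\lambda}f_\mu$.
\item[(c)] At $x_n=0$, $f_\mu$ becomes $f_{(\mu_1,\dots,\mu_{n-1})}$ if $\mu_n=0$, and vanishes otherwise.
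\item[(d)] The coefficients of $f_\mu$ are non-negative and continuous for $0\le q,t<1$. At $q=t=0$ one has $f_\mu=\widehat\kappa_\mu$.
\end{enumerate}
\end{prop}

Part (c) and the positivity and continuity in (d) are read off from the formula of \cite{CMW} for $f_\mu$ as a sum over multiline queues.

Suppose $g=\sum_\mu G(\mu)f_\mu$, and extend $G$ linearly to the span of $\N^n$. Part (a) and the quadratic relation give
\begin{equation}\label{dictionary}
D_ig=\sum_\mu G(\sigma_i\mu)f_\mu,\qquad \Gamma g=\sum_\mu G(\rho\mu)f_\mu .
\end{equation}

\section{Rook placements and the six-vertex model}\label{sec:rooks}

\subsection{Definitions and properties}

We identify $c\in\Rk_{n,m}$ with the word $(c_1,\dots,c_n)$, where $c_i$ is the column of the rook in row $i$, and $c_i=0$ if that row is empty. In this way $\sigma_i$ acts on the span of $\Rk_{n,m}$. The transposed placement is $c^{\mathsf T}\in\Rk_{m,n}$. When $n=m$, the antidiagonal placement is $\delta=(n,n-1,\dots,1)$. A Ferrers shape is a set $F=\{(i,j):1\le j\le F_i\}$ with $m\ge F_1\ge\dots\ge F_n\ge0$.

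Parts (a) and (b) of the next lemma are the standard exchange relation \cite{BW} and colour--position symmetry \cite{BB}. We include their proofs in our conventions.

\begin{lem}\label{lem:Z}
The probabilities $Z_c$ have the following properties.
\begin{enumerate}
\item[(a)] $\sum_c(D_iZ_c)\,c=\sum_cZ_c\,\sigma_ic$ for $1\le i<n$.
\item[(b)] $Z_c(x,y)=Z_{c^{\mathsf T}}(y,x)$.
\item[(c)] For $c\in\Rk_{n-1,m}$,
\[
Z_{(c,0)}(x,y)=Z_c(x_1,\dots,x_{n-1};y)\prod_jp(x_ny_j),\qquad
\sum_aZ_{(a,c)}(x,y)=Z_c(x_2,\dots,x_n;y).
\]
\item[(d)] For a Ferrers shape $F$ and, when $n=m$, for the placement $\delta$,
\[
\sum_{c\subseteq F}Z_c=\prod_{(i,j)\notin F}p(x_iy_j),\qquad
Z_\delta=\prod_{i+j=n+1}\bigl(1-p(x_iy_j)\bigr)\prod_{i+j>n+1}p(x_iy_j).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $A_i(z)=R_{i+m-1}(zy_m)\cdots R_{i+1}(zy_2)R_i(zy_1)$. Running the model amounts to applying $A_1(x_1)\cdots A_n(x_n)$ to the word $(0^n,1,\dots,m)$ and keeping the last $n$ letters. The cell $(i,j)$ contributes the factor $R_{i+j-1}(x_iy_j)$.

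(a) Let $\zeta=x_i/x_{i+1}$. Using \eqref{ybe} once for each column, we get
\[
R_{m+i}(\zeta)A_i(x_i)A_{i+1}(x_{i+1})=A_i(x_{i+1})A_{i+1}(x_i)R_i(\zeta).
\]
The operator $R_{m+i}(\zeta)$ commutes with $A_1,\dots,A_{i-1}$. The operator $R_i(\zeta)$ commutes with $A_{i+2},\dots,A_n$ and fixes the initial word. Hence $\sum_c(s_iZ_c)\,c=R_i(\zeta)\sum_cZ_c\,c$, which is (a).

(b) Apply the same product to the word $(1,\dots,n+m)$. The result is a random permutation $\pi$, and $(i,j)\in c$ exactly when $\pi(m+i)=n+j$. The permutations span the regular module of the Hecke algebra, where they form the standard basis. The anti-automorphism fixing each $\sigma_k$ exchanges the basis elements $\pi$ and $\pi^{-1}$. Therefore reversing the order of the factors replaces $\pi$ by $\pi^{-1}$.

The factors may be applied in any order in which $(i,j)$ comes after $(i+1,j)$ and $(i,j-1)$, because the factors of incomparable cells commute. Transposition reverses this partial order and preserves $i+j-1$. So the reversed product is that of the transposed model, and (b) follows.

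(c) Once the colour travelling along row $n$ is non-zero, it stays non-zero. So $c_n=0$ exactly when all cells of row $n$ are crossings, and then the colours $1,\dots,m$ reach row $n-1$ undisturbed. The second identity holds because row $1$ has no influence on the other rows.

(d) Colours never move to a column of smaller index. Suppose that all cells outside $F$ in the rows $i+1,\dots,n$ are crossings, and put $F_{n+1}=0$. Then, for $j>F_{i+1}$, the cell $(i,j)$ receives $b=j$ and some $a<j$. It follows that $c_i\le F_i$ exactly when all cells $(i,j)$ with $j>F_i$ are crossings. This has conditional probability $\prod_{j>F_i}p(x_iy_j)$, and downward induction on $i$ gives the first formula. For the staircase, $c=\delta$ requires in addition a turn at each cell $(i,n+1-i)$, where again $a<b$.
\end{proof}

\subsection{Relations for the coefficients}

We consider families $G(\mu,\nu)=\sum_{c\in\Rk_{n,m}}G(\mu,\nu;c)\,c$ with real coefficients. Here $\mu$ runs over an $\Sym_n$-stable subset of $\N^n$, and $\nu$ over an $\Sym_m$-stable subset of $\N^m$. Families are extended bilinearly in $\mu$ and $\nu$. The transposed family is $G^{\mathsf T}(\nu,\mu;c^{\mathsf T})=G(\mu,\nu;c)$.

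\begin{defn}
A family $G$ is \emph{coherent} if
\begin{align}
G(\sigma_i\mu,\nu)&=\sigma_iG(\mu,\nu) &&(1\le i<n),\tag{C1}\label{C1}\\
G(\mu,\nu;(c,0))&=\textstyle\sum_aG(\rho\mu,\nu;(a,c)) &&(c\in\Rk_{n-1,m}),\tag{C2}\label{C2}\\
G(\rho\mu,\nu;\delta)&=G(\mu,\rho\nu;\delta) &&(\text{when }n=m),\tag{C3}\label{C3}
\end{align}
and $G^{\mathsf T}$ satisfies the same conditions.
\end{defn}

\begin{prop}\label{prop:G}
Let $q,t$ be algebraically independent over $\mathbb Q$, and define $G$ by the expansions of formal power series
\begin{equation}\label{defG}
\Psi_c:=\Pi\,Z_c=\sum_{\mu\in\N^n,\ \nu\in\N^m}G(\mu,\nu;c)f_\mu(x)f_\nu(y).
\end{equation}
Then $G$ is coherent.
\end{prop}

\begin{proof}
Since $\Pi$ is symmetric in $x$, Lemma~\ref{lem:Z}(a) also holds for $\Psi_c$. By \eqref{dictionary} this is \eqref{C1}. Since $\Gamma\Pi=\Pi\prod_jp(x_ny_j)$, Lemma~\ref{lem:Z}(c) gives $\Psi_{(c,0)}=\sum_a\Gamma\Psi_{(a,c)}$, which is \eqref{C2}. The transposed conditions follow from Lemma~\ref{lem:Z}(b).

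Let $n=m$. By Lemma~\ref{lem:Z}(d),
\begin{equation}\label{psidelta}
\Psi_\delta=\prod_{i,j}g_{i+j}(x_iy_j),\qquad
g_k(z)=\begin{cases}\varphi(z)&k\le n,\\ \varphi(z)-\varphi(qz)&k=n+1,\\ \varphi(qz)&k\ge n+2.\end{cases}
\end{equation}
For $1\le j<n$ we have $g_{1+j}(qz)=g_{n+j+1}(z)$. Hence applying $\Gamma$ to $\Psi_\delta$, either in $x$ or in $y$, gives
\[
g_{n+1}(qx_ny_n)\prod_{(i,j)\ne(n,n)}g_{i+j+1}(x_iy_j).
\]
This proves \eqref{C3}.
\end{proof}

\section{Periodic placements}\label{sec:periodic}

Until Definition~\ref{def:theta}, $\mu$ and $\nu$ are words of $\ell\ge1$ positive integers which are rearrangements of each other. We extend them to $\Z$ with period $\ell$.

\subsection{Definitions and properties}

A \emph{periodic placement} is a bijection $w:\Z\to\Z$ with $w(i+\ell)=w(i)-\ell$. We think of rooks on the cells $(i,w(i))$, and identify $w$ with the word $(w_1,\dots,w_\ell)$, where $w_i=w(i)$. Its transpose is $w^{-1}$. An example is $\delta(i)=\ell+1-i$.

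The \emph{depth}, or winding number, of the letter $w_i$ is the integer $d_i(w)$ with $w_i+\ell d_i(w)\in[\ell]$. If $w(i)=j-d\ell$ with $i,j\in[\ell]$, then $w^{-1}(j)=i-d\ell$. So transposition preserves depths.

We call $w$ \emph{admissible} if all its depths are non-negative, that is, if $w_1,\dots,w_\ell\le\ell$. The \emph{trace} of an admissible $w$ is the set of its rooks in $[\ell]\times[\ell]$. This is the element of $\Rk_{\ell,\ell}$ with letters $\max(w_i,0)$.

The operators $\sigma_1,\dots,\sigma_{\ell-1}$ act on periodic placements by \eqref{sigma}. We also put $(rw)(i)=w(i-1)$, so that
\[
rw=(w_\ell+\ell,w_1,\dots,w_{\ell-1}).
\]
These are the \emph{row operators}. Their conjugates $\sigma'_j$ and $r'$ under transposition are the \emph{column operators}. Note that $r'w=w+1$, and so $r^{-1}\delta=r'^{-1}\delta$.

Write $w=\delta\circ u$. Then $u$ lies in the extended affine symmetric group, that is, $u(i+\ell)=u(i)+\ell$. For $t\ne0$, the Hecke algebra of this group has a basis $T_u$ with $T_uT_{u'}=T_{uu'}$ when lengths add, and $T_i^{-1}=tT_i+1-t$ for $T_i=T_{s_i}$; see \cite{Lus}. Identify $w$ with $T_u$. Comparison with \eqref{sigma} shows that $\sigma_i$ is right multiplication by $T_i^{-1}$, and $\sigma'_j$ is left multiplication by $T_{\ell-j}^{-1}$. The operators $r$ and $r'$ are right and left multiplication by the element $i\mapsto i-1$ of length zero. In particular, row operators commute with column operators. The operator identities that we derive from this algebra are polynomial in $t$, so they also hold at $t=0$.

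Let $\tau_\mu(i)=i-\ell\mu_i$. This translation has length $\sum_{1\le i<k\le\ell}|\mu_i-\mu_k|$. Let $S_\mu$ be right multiplication by $T_{\tau_\mu}^{-1}$. A reduced decomposition writes $S_\mu$ as a product of \emph{steps} $\sigma_1,\dots,\sigma_{\ell-1},r^{\pm1}$, the affine generator being $r^{-1}\sigma_1r$. So $S_\mu$ is a random sorting procedure.

When we run this procedure, we give position $i$ the \emph{label} $\mu_i$. Labels are rotated at each step $r^{\pm1}$. They are exchanged at each step $\sigma_i$, whether or not the letters are exchanged.

\begin{lem}\label{lem:S}
\begin{enumerate}
\item[(a)] Just before each step $\sigma_i$ of $S_\mu$, the label in position $i$ is smaller than the label in position $i+1$. At the end the labels are again $\mu$. If the letters are exchanged at every such step, then $w$ becomes $w\circ\tau_\mu^{-1}$.
\item[(b)] $rS_\mu=S_{r\mu}r$, and $\sigma_iS_\mu=S_{s_i\mu}\sigma_i$ if $\mu_i\le\mu_{i+1}$.
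\end{enumerate}
\end{lem}

\begin{proof}
(a) The moves of positions that underlie the steps sort $\tau_\mu$ to the identity, and each exchange removes an inversion. Throughout this sorting the letter $k$ carries the label $\mu_k$. An inversion of $\tau_\mu$ is a pair $i<k$ with $i-\ell\mu_i>k-\ell\mu_k$, and this forces $\mu_i<\mu_k$. All three statements follow.

(b) The first identity is conjugation by an element of length zero. If $\mu_i<\mu_{i+1}$, then $g=\tau_\mu s_i=s_i\tau_{s_i\mu}$ is shorter than $\tau_\mu$ and $\tau_{s_i\mu}$, which have the same length. Thus $T_{\tau_\mu}=T_gT_i$ and $T_{\tau_{s_i\mu}}=T_iT_g$, whence $T_iT_{\tau_\mu}=T_{\tau_{s_i\mu}}T_i$. If $\mu_i=\mu_{i+1}$, this equality still holds, because both sides are $T_g$. Taking inverses gives the second identity.
\end{proof}

A \emph{matching} of $(\mu,\nu)$ is a periodic placement $v$ with $\nu_{v(i)}=\mu_i$ for all $i$. We pull it apart by putting
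\[
v^{[N]}=v\circ\tau_\mu^N,\qquad\text{that is,}\qquad v^{[N]}(i)=v(i)+N\ell\mu_i .
\]
For $h\ge1$ and a periodic placement $w$, let $\Delta_h(w)$ be the sum of $d_i(w)$ over the $i\in[\ell]$ with $\mu_i\ge h$.

\begin{lem}\label{lem:X}
Let $v$ be a matching of $(\mu,\nu)$.
\begin{enumerate}
\item[(a)] The probability distribution $X^\mu_v=S_\mu^N\,v^{[N]}$ does not depend on $N$ once $N$ is large.
\item[(b)] Its transpose is $X^\nu_{v^{-1}}$.
\item[(c)] If $w$ has positive probability in $X_v^\mu$, then $\Delta_h(w)\le\Delta_h(v)$ for all $h$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Run $S_\mu$ on $v^{[N+1]}$. As long as all exchanges have taken place, a letter with label $a$ equals $N\ell a+O(1)$, with an error independent of $N$. For large $N$, Lemma~\ref{lem:S}(a) then shows that every step $\sigma_i$ meets an ascent, where the exchange is certain. Hence $S_\mu v^{[N+1]}=v^{[N]}$.

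(b) The transpose of $v^{[N]}$ is $(v^{-1})^{[N]}$, formed with $\nu$. Let $S'_\nu$ be the column operator conjugate to $S_\nu$. The proof of (a) gives $S'_\nu v^{[N+1]}=v^{[N]}$ for large $N$. As row and column operators commute,
\[
S_\mu^Nv^{[N]}=S_\mu^NS_\nu'^{\,N}v^{[2N]}=S_\nu'^{\,N}v^{[N]}.
\]

(c) Run $S_\mu^N$ on $v^{[N]}$, and follow the sum of the depths of the letters whose current label is at least $h$. A step $r^{\pm1}$ changes this sum by an amount that depends only on the labels. A step $\sigma_i$ that exchanges the letters does not change it. If the letters are not exchanged, then $w_i>w_{i+1}$, so $d_i\le d_{i+1}$. In that case the larger label passes from $w_{i+1}$ to $w_i$, and the sum does not increase. The final sum is therefore at most that of the run in which all exchanges take place. That run ends at $v$.
\end{proof}

When $\nu=\omega\mu$ has distinct entries, the $X^\mu_v$ are Bernstein's commuting elements for a suitable choice of chamber \cite{Lus}. Their expansions are those given by the folded alcove walks of \cite{Ram}.

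\subsection{The random placement attached to a pair of keys}

Give a matching $v$ the weight
\[
\operatorname{wt}(v)=q^{\Delta(v)}t^{e(v)},\qquad \Delta(v)=\sum_{i=1}^\ell\mu_id_i(v)=\sum_{h\ge1}\Delta_h(v),
\]
\[
e(v)=\#\{(i,k)\in[\ell]\times\Z:\ i<k,\ \mu_i=\mu_k,\ v(i)<v(k)\}.
\]
The weight is invariant under transposition. Call $v$ \emph{effective} if $\Delta_h(v)\ge0$ for all $h$. By Lemma~\ref{lem:X}(c), only an effective matching can produce an admissible placement.

The effective matchings have finite total weight. Indeed, let the value $a$ occur $m_a$ times in $(\mu_1,\dots,\mu_\ell)$. After renumbering rows and columns, the part of $v$ with label $a$ is an arbitrary periodic placement of period $m_a$. Its contribution to $e(v)$ is the length of the corresponding extended affine permutation. Fixing the sum of its depths selects one coset of the affine symmetric group. The Poincar\'e series $W_{m_a}(t)$ of that group converges for $t<1$, since the group has polynomial growth. Finally, the numbers $\Delta_a(v)\ge0$, for the distinct values $a$, determine all these sums of depths, and $\Delta(v)\ge\sum_a\Delta_a(v)$. Hence
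\begin{equation}\label{finite}
\sum_{v\text{ effective}}\operatorname{wt}(v)\le\prod_a\frac{W_{m_a}(t)}{1-q}<\infty .
\end{equation}

For admissible $w$ put
\[
E_{\mu\nu}(w)=\sum_{v\text{ effective}}\operatorname{wt}(v)\,X^\mu_v(w),\qquad E_{\mu\nu}=\sum_{w\text{ admissible}}E_{\mu\nu}(w)\,w,
\]
where $X^\mu_v(w)$ is the probability of $w$. For $q>0$ the first sum may as well run over all matchings. By \eqref{finite}, the mass of any set of admissible placements is finite and continuous in $(q,t)\in[0,1)^2$.

The sum $E_{\mu\nu}$ is modelled on Eisenstein series for parabolic bundles on the projective line. Such bundles were related to Macdonald polynomials by Mellit \cite{Mel}. We shall not need this interpretation.

\begin{lem}\label{lem:E}
\begin{enumerate}
\item[(a)] The transpose of $E_{\mu\nu}$ is $E_{\nu\mu}$.
\item[(b)] If $\mu_i\le\mu_{i+1}$ and $1\le i<\ell$, then $E_{s_i\mu,\nu}=\sigma_iE_{\mu\nu}$.
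\item[(c)] If $w$ and $rw$ are admissible, then $E_{\mu\nu}(w)=q^{\mu_\ell}E_{r\mu,\nu}(rw)$.
\item[(d)] The total mass $M_\lambda$ of $E_{\mu\nu}$ depends only on $\lambda=\mu^+$, and $1\le M_\lambda<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
By continuity we may assume $q>0$. Part (a) follows from Lemma~\ref{lem:X}(b).

(b) The map $v\mapsto s_iv$ on words is a bijection from the matchings of $(\mu,\nu)$ to those of $(s_i\mu,\nu)$, and it preserves $\Delta$. Suppose that $\mu_i<\mu_{i+1}$, or that $\mu_i=\mu_{i+1}$ and $v_i<v_{i+1}$. For large $N$ the word $v^{[N]}$ has an ascent at $i$, so $(s_iv)^{[N]}=\sigma_iv^{[N]}$. Lemma~\ref{lem:S}(b) now gives
\[
X^{s_i\mu}_{s_iv}=\sigma_iX^\mu_v .
\]
Exchanging two letters does not affect admissibility. If $\mu_i<\mu_{i+1}$, then $e(s_iv)=e(v)$, and the claim follows. If $\mu_i=\mu_{i+1}$, then $e(v)=e(s_iv)+1$. The pair $v,s_iv$ contributes $\operatorname{wt}(s_iv)(t+\sigma_i)X^\mu_v$, and this is fixed by $\sigma_i$ because of \eqref{quad}.

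(c) The map $v\mapsto rv$ is a bijection onto the matchings of $(r\mu,\nu)$. It preserves $e$ and lowers $\Delta$ by $\mu_\ell$. Moreover $X^{r\mu}_{rv}=rX^\mu_v$ by Lemma~\ref{lem:S}(b).

(d) The operators $\sigma_i$ preserve mass, so the first statement follows from (a) and (b). If $\nu=\omega\mu$, then $\delta$ is a matching of weight $1$. We have $X^\mu_\delta=\delta$, because $T_{\tau_\mu^N}=T_{\tau_\mu}^N$. Hence $M_\lambda\ge1$.
\end{proof}

\begin{defn}\label{def:theta}
For $c\in\Rk_{\ell,\ell}$, let
\[
\Theta(\mu,\nu;c)=\frac1{M_{\mu^+}}\sum_{\substack{w\text{ admissible}\\ \text{with trace }c}}E_{\mu\nu}(w).
\]
In words, we draw an effective matching $v$ with probability proportional to $\operatorname{wt}(v)$, and then draw $w$ from $X^\mu_v$. We repeat both draws until $w$ is admissible, and take its trace.

For general $\mu\in\N^n$ and $\nu\in\N^m$ with $\mu^+=\nu^+$, apply this to the words obtained by deleting the zeros. Then insert an empty row for each zero of $\mu$ and an empty column for each zero of $\nu$. If $\mu^+$ is empty, the result is the empty placement. We put $\Theta(\mu,\nu)=0$ when $\mu^+\ne\nu^+$.
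\end{defn}

\begin{ex}\label{ex:theta}
\begin{enumerate}
\item Let $\mu=\nu=(a)$. There is one matching of each depth $d$, with weight $q^{ad}$, and $X^\mu_v=v$. So the placement has one rook with probability $1-q^a$, and is empty with probability $q^a$.
\item Let $\mu=\nu=(1,2)$, so that $S_\mu=r^{-3}\sigma_1$. The matching $v=(3,0)$ has depths $-1,1$ and weight $q$. We may take $N=2$, and $v^{[2]}=(7,8)$. Two applications of $S_\mu$ give
\[
(7,8)\longmapsto(5,4)\longmapsto t\cdot(3,0)+(1-t)\cdot(2,1).
\]
Only the second outcome is admissible. One finds $\Theta(\mu,\nu;\delta)=(1-t)q+O(q^2)$. This pair fails the Bruhat test in \eqref{lascoux}, but it produces the antidiagonal with positive probability when $q>0$.
\end{enumerate}
\end{ex}

\begin{prop}\label{prop:Theta}
The family $\Theta$ and its transpose satisfy \eqref{C1} on all of $\N^n\times\N^m$. If $n=m$ and $\lambda$ has $n$ positive parts, then $\Theta$ is coherent on $\Sym_n\lambda\times\Sym_n\lambda$.
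\end{prop}

\begin{proof}
By Lemma~\ref{lem:E}(a), the transposed conditions need no separate proof. By \eqref{quad}, it suffices to check \eqref{C1} when $\mu_i\le\mu_{i+1}$. If $\mu_i>0$, it follows from Lemma~\ref{lem:E}(b) and (d), since taking the trace and inserting empty columns are weakly increasing relabellings of letters. If $\mu_i=0$, then row $i$ is always empty. So $\sigma_i$ simply exchanges the rows $i$ and $i+1$, as required.

Now let $n=m=\ell$, with no zero entries. The map $r$ is a bijection from the admissible $w$ with trace $(c,0)$ onto the admissible placements whose trace has the form $(a,c)$. So Lemma~\ref{lem:E}(c) gives \eqref{C2}. The same lemma and its transpose give
\[
M_\lambda\Theta(\rho\mu,\nu;\delta)=E_{\mu\nu}(r^{-1}\delta)=E_{\mu\nu}(r'^{-1}\delta)=M_\lambda\Theta(\mu,\rho\nu;\delta),
\]
which is \eqref{C3}.
\end{proof}

\section{Main Theorem}\label{sec:main}

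The next lemma shows that coherence leaves at most one degree of freedom on a pair of orbits without zero entries. The bilinear form in its proof has the invariance under the affine Hecke algebra that also underlies \cite{MN}.

\begin{lem}\label{unique}
Let $q,t$ be algebraically independent over $\mathbb Q$. Let $\lambda$ and $\eta$ be partitions with exactly $n\ge1$ and $m\ge1$ positive parts. The coherent families on $\Sym_n\lambda\times\Sym_m\eta$ form a vector space of dimension at most one, and this space is zero unless $\lambda=\eta$.
\end{lem}

\begin{proof}
We shall use the following observation.
\begin{quote}
$(*)$ If a vector $g$ satisfies $g=qLg$ for a square matrix $L$ over $\Z[q,t]$, then $g=0$.
\end{quote}
It holds because $\det(1-qL)$ is an integer polynomial in $q,t$ with constant term $1$.

Let $G$ be coherent. After transposing if necessary, $n\ge m$. If $c_i<c_{i+1}$, the coefficient of $s_ic$ in \eqref{C1} gives
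\begin{equation}\label{straighten}
G(\mu,\nu;c)=G(\sigma_i\mu,\nu;s_ic)-(1-t)\,G(\mu,\nu;s_ic).
\end{equation}
So every value $G(\mu,\nu;c)$ is a $\Z[t]$-linear combination of values at the weakly decreasing rearrangement of the word $c$.

\smallskip
\noindent\emph{Claim 1. If $n>m$, then $G=0$. If $n=m$ and all $G(\mu,\nu;\delta)$ vanish, then $G=0$.}

A placement without an empty row exists only when $n=m$, and its decreasing rearrangement is $\delta$. So in both cases $G$ vanishes on all placements without an empty row. The decreasing rearrangement of any other placement ends in $0$, and we may apply \eqref{C2} to it. As $\lambda$ has no zero entry, every matrix entry of $\rho$ is divisible by $q$. Hence the vector of all values of $G$ satisfies the hypothesis of $(*)$. This proves the claim.

\smallskip
From now on $n=m$, and $B(\mu,\nu)=G(\mu,\nu;\delta)$. Let $\alpha$ be the weakly increasing rearrangement of $\lambda$.

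\smallskip
\noindent\emph{Claim 2. Every $B(\mu,\nu)$ is a $\Z[t]$-linear combination of the numbers $B(\alpha,\nu')$, $\nu'\in\Sym_n\eta$.}

By \eqref{C1}, $B(\sigma_i\mu,\nu)=(1-t)B(\mu,\nu)+G(\mu,\nu;s_i\delta)$. Exchanging the rows $i,i+1$ of $\delta$ is the same as exchanging its columns $n-i,n-i+1$. So the transposed relation shows that
\[
B(\sigma_i\mu,\nu)=B(\mu,\sigma_{n-i}\nu).
\]
Every $\mu\in\Sym_n\lambda$ is reached from $\alpha$ by exchanges at ascents, and thus has the form $\sigma_{i_k}\cdots\sigma_{i_1}\alpha$. Moving these operators to the second argument proves the claim.

\smallskip
For $1\le k\le n$, relation \eqref{C3} gives $B(\alpha,\rho^kr^{-k}\nu)=B(\rho^k\alpha,r^{-k}\nu)$. Written out, this is
\begin{equation}\label{contract}
B(\alpha,\nu)=q^{(\lambda_1+\dots+\lambda_k)-(\nu_1+\dots+\nu_k)}\,B(r^k\alpha,r^{-k}\nu).
\end{equation}
Suppose $\lambda\ne\eta$. After transposing if necessary, $\lambda_1+\dots+\lambda_k>\eta_1+\dots+\eta_k$ for some $k$. For this $k$, the exponent in \eqref{contract} is positive for every $\nu$. By Claim 2 and $(*)$, all $B(\alpha,\nu)$ vanish. The two claims then give $G=0$.

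Suppose $\lambda=\eta$. For every $\nu\ne\lambda$, some $k$ makes the exponent positive. The same argument shows that $B(\alpha,\lambda)=0$ implies $G=0$. So the dimension is at most one.
\end{proof}

\begin{thm}\label{main}
Let $0\le q,t<1$. For every rook placement $c\in\Rk_{n,m}$,
\[
Z_c(x,y)\prod_{i=1}^n\prod_{j=1}^m\frac{(tx_iy_j;q)_\infty}{(x_iy_j;q)_\infty}
=\sum_{\substack{\mu\in\N^n,\ \nu\in\N^m\\ \mu^+=\nu^+}}b_{\mu^+}\,\Theta(\mu,\nu;c)\,f_\mu(x)f_\nu(y).
\]
\end{thm}

\begin{proof}
On each side, the coefficient of a monomial in $x,y$ is continuous in $(q,t)\in[0,1)^2$. So we may assume that $q$ and $t$ are algebraically independent, and in particular non-zero. With $G$ as in \eqref{defG}, we must show that
\begin{equation}\label{goal}
G(\mu,\nu)=b_{\mu^+}\Theta(\mu,\nu)\qquad\text{for all }\mu\in\N^n,\ \nu\in\N^m .
\end{equation}
We use induction on $n+m$. If $n=0$ or $m=0$, both sides of the theorem equal $1$.

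\emph{Case 1: $\mu$ or $\nu$ has a zero entry.} By transposition, suppose that $\mu$ has one. Assume first that $\mu=(\mu',0)$, and set $x_n=0$ in \eqref{defG}. Since $p(0)=1$, every cell of row $n$ is then a crossing. By Proposition~\ref{asep}(c) and Lemma~\ref{lem:Z}(c), $G(\mu,\nu)$ is obtained from the coefficient $G(\mu',\nu)$ of the $(n-1)\times m$ rectangle by appending an empty row. The same holds for $\Theta$, by definition. So \eqref{goal} follows by induction.

In general, exchanges at ascents move the last zero of $\mu$ to position $n$. By \eqref{C1}, each such exchange applies the same invertible operator $\sigma_i$ to both sides of \eqref{goal}. So \eqref{goal} holds for $\mu$ as well.

\emph{Case 2: neither $\mu$ nor $\nu$ has a zero entry.} By Proposition~\ref{prop:G}, $G$ is coherent on $\Sym_n\mu\times\Sym_m\nu$. If $\mu^+\ne\nu^+$, it vanishes there by Lemma~\ref{unique}. Let $\mu^+=\nu^+=\lambda$. The family $\Theta$ is non-zero, and it is coherent by Proposition~\ref{prop:Theta}. By Lemma~\ref{unique}, $G=\beta\,\Theta$ on this pair of orbits, for some constant $\beta$.

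Now sum over $c$. We have $\sum_c\Theta(\mu,\nu;c)=1$. Since $\sum_cZ_c=1$, identity \eqref{maccauchy} and Proposition~\ref{asep}(b) give $\sum_cG(\mu,\nu;c)=b_\lambda$. Hence $\beta=b_\lambda$.
\end{proof}

\begin{re}
The proof shows that $\Theta(\mu,\nu;c)=G(\mu,\nu;c)/b_{\mu^+}$ is a rational function of $q$ and $t$, although it was defined by infinite series. It can be computed from the finite linear system \eqref{C1}--\eqref{C3}, its transpose, and the condition that the total mass is $1$. The construction of Section~\ref{sec:periodic} is what shows that the solution is non-negative.
\end{re}

Let $x_i,y_j\ge0$ with all $x_iy_j<1$. By \eqref{maccauchy} and Proposition~\ref{asep}, the numbers
\begin{equation}\label{measure}
\frac{b_{\mu^+}f_\mu(x)f_\nu(y)}{\Pi(x,y)},\qquad \mu^+=\nu^+,
\end{equation}
form a probability measure on pairs of keys. We call it the non-symmetric Macdonald measure. Under it, the partition $\mu^+$ follows the usual Macdonald measure, which is the Schur measure when $q=t$. Dividing the identity of Theorem~\ref{main} by $\Pi$ gives the following.

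\begin{cor}\label{markov}
Draw $(\mu,\nu)$ from \eqref{measure}, and then draw $c$ from $\Theta(\mu,\nu;\cdot)$. For every $q\in[0,1)$, the word $(c_1,\dots,c_n)$ has the law of the colours leaving the rows of the coloured stochastic six-vertex model.
\end{cor}

\section{Expansions of Cauchy kernels over Ferrers shapes}\label{sec:kernels}

\subsection{Our expansions}

\begin{thm}\label{ferrers}
Let $0\le q,t<1$, and let $F\subseteq[n]\times[m]$ be any Ferrers shape. Then
\[
\prod_{(i,j)\in F}\varphi(x_iy_j)\prod_{(i,j)\notin F}\varphi(qx_iy_j)
=\sum_{\mu^+=\nu^+}b_{\mu^+}\,\Theta_F(\mu,\nu)\,f_\mu(x)f_\nu(y),
\]
where $\Theta_F(\mu,\nu)$ is the probability that the random placement of Definition~\ref{def:theta} lies in $F$. In particular, the coefficients are non-negative, and they increase weakly with $F$.
\end{thm}

\begin{proof}
Sum Theorem~\ref{main} over $c\subseteq F$. Then use Lemma~\ref{lem:Z}(d) and $p(z)\varphi(z)=\varphi(qz)$.
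\end{proof}

The analogy with \cite{AE} is clearest in terms of matrices. Give $A=(a_{ij})\in\N^{n\times m}$ the weight
\[
\prod_{i,j}\frac{(t;q)_{a_{ij}}}{(q;q)_{a_{ij}}}\,(x_iy_j)^{a_{ij}}.
\]
By the $q$-binomial theorem these weights add up to $\Pi$. The left side of Theorem~\ref{ferrers} is the same sum with an extra factor $q$ for each biletter of $A$ outside $F$. At $q=0$ this factor forces $A$ to be supported on $F$. The theorem says that, on the other side of the Cauchy identity, the penalty is accounted for by a function of the two keys alone.

Theorem~\ref{main} has a similar form. Its left side is the weighted sum over $A$ of the probability of $c$ in the six-vertex model with $p(x_iy_j)$ replaced by $q^{a_{ij}}$. This holds because $Z_c$ has degree at most one in each of the parameters $p(x_iy_j)$.

\subsection{The kernels of Lascoux and of Mimachi and Noumi}

Let $q=t=0$. Exactly one effective matching has non-zero weight, namely the one with $e(v)=0$ and all $\Delta_h(v)=0$. The sorting is deterministic. So $\Theta(\mu,\nu;\cdot)$ is concentrated on a single placement $c(\mu,\nu)$, and Theorem~\ref{ferrers} becomes
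\[
\prod_{(i,j)\in F}(1-x_iy_j)^{-1}=\sum_{c(\mu,\nu)\subseteq F}\widehat\kappa_\mu(x)\widehat\kappa_\nu(y).
\]
The products $\widehat\kappa_\mu(x)\widehat\kappa_\nu(y)$ are linearly independent. For the staircase, the condition $c(\mu,\nu)\subseteq F$ is therefore the Bruhat inequality $\nu\le\omega\mu$ of \eqref{lascoux}. For truncated staircases and for general shapes it is equivalent to the conditions found in \cite{AE} and in \cite{FKM,Pena}.

Now let $q,t$ be arbitrary and $n=m$. Since $\varphi(z)-\varphi(qz)=(1-t)z\,(qtz;q)_\infty/(z;q)_\infty$, the product \eqref{psidelta} is $(1-t)^n\prod_ix_iy_i$ times the kernel of Mimachi and Noumi \cite{MN}, with the variables $y$ reversed. The case $c=\delta$ of Theorem~\ref{main} expands this product positively in ASEP polynomials.

\begin{ex}
Let $n=m=2$, and let $F$ be the staircase, which omits only the cell $(2,2)$. We check the coefficient of $x_1x_2y_1y_2$ in Theorem~\ref{ferrers}. Put $k=(1-t)/(1-q)$. On the left the coefficient is $(1+q)k^2$.

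For $\lambda=(2)$ we have $b_\lambda=k(1-qt)/(1-q^2)$ and
\[
f_{(2,0)}=x_1^2+\frac{q(1-t)}{1-qt}x_1x_2,\qquad f_{(0,2)}=x_2^2+\frac{1-t}{1-qt}x_1x_2 .
\]
By Example~\ref{ex:theta}, $\Theta_F$ equals $q^2$ for $\mu=\nu=(0,2)$, and equals $1$ for the other three pairs. Together these four pairs contribute $2qk^2(1-t)/(1-qt)$.

For $\lambda=(1,1)$ we have $f_\lambda=x_1x_2$ and $X^\mu_v=v$. The admissible placements of total depth $d$ have total weight $q^d(1+t)(1+t+\dots+t^d)$. Hence $M_\lambda=(1+t)/((1-q)(1-qt))$. Exactly one placement of total depth $d$ has a rook on $(2,2)$, namely $(1-2d,2)$, and its weight is $q^dt^{d+1}$. Therefore
\[
\Theta_F(\lambda,\lambda)=1-\frac{t(1-q)}{1+t}=\frac{1+qt}{1+t}.
\]
As $b_\lambda=k(1-t^2)/(1-qt)$, this pair contributes $k^2(1-q)(1+qt)/(1-qt)$. The two contributions add up to $(1+q)k^2$.
\end{ex}

\end{document}
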